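\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rw}{\mathrm{w}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\bf Localization on Loops for the QED Representation\\ of the Net of Causal Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciolli, Ruzzi and Vasselli represented the net of causal loops by the exponentiated fluxes of a quantum electromagnetic field, and proved that the unitaries of two triangles commute if their boundaries are causally disjoint and unlinked. We show that exponentiated fluxes commute whenever their boundaries are causally disjoint. This holds for arbitrary compact supports on any oriented 4-dimensional globally hyperbolic space-time, with no assumption of covariance, vacuum or irreducibility. We then consider the holonomies that the representation assigns to general loops in Minkowski space-time. In the vacuum sector, they commute for all causally disjoint loops if, and only if, the field is a generalized free field. For any other field, commutativity already fails for a parallelogram and a triangle.
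\end{abstract}

\tableofcontents

\section{Introduction}

By the homogeneous Maxwell equation, the flux of the electromagnetic field through a surface does not change when the surface is deformed with its boundary held fixed. One would therefore like to regard the flux as an observable localized on the boundary. Einstein causality does not grant this at once, because causally disjoint loops need not bound causally disjoint surfaces. Roberts \cite{Rob} observed that the difficulty is real: linked fluxes of the free field and of its Hodge dual do not commute.

The net of causal loops of Ciolli, Ruzzi and Vasselli \cite{CRV12} is an algebraic framework for observables of this kind. In \cite{CRV} these authors start from an essentially self-adjoint, strongly causal electromagnetic field $F$, possibly interacting. They attach to each smeared triangle $c$ the exponentiated flux $\rw(c)$, and to each polygonal loop $p$ an ordered product $\lambda(p)$ of such unitaries. The outcome is a covariant representation of the net, whose connection systems are gauge equivalent to the one given by the potentials of $F$. Concerning localization, their Theorem 4.6 shows that $\rw(c)$ and $\rw(c')$ commute when suitable cones over the two boundaries are causally disjoint, which excludes linked triangles. In their Remark 4.7 they suggest that for free fields commutativity should extend to arbitrary loops. The case of general loops for an interacting field is left open.

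Linked fluxes were later analyzed by Buchholz, Ciolli, Ruzzi and Vasselli, always in Minkowski space-time. Using translation covariance, they proved that the commutator of two fluxes with causally disjoint boundaries is central, and took the unitary version of this fact as a defining relation of their universal algebra \cite{BCRV16}. In regular pure states with a linear field, the commutator vanishes for boundaries supported in loop-shaped regions, namely regions which retract onto a simple spacelike loop \cite[Proposition 3.4]{BCRV17}. For two closed 2-forms and spatial loops it is proportional to the linking number, and in the vacuum sector it can be computed from the two-point function \cite{BCRV19}. These works do not consider the holonomies $\lambda(p)$.\smallskip

The present paper contains two results. The first, Theorem \ref{thm.flux}, is the implication
\begin{equation}
\label{intro}
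\supp df\perp\supp df' \quad\Longrightarrow\quad \big[e^{iF(f)},e^{iF(f')}\big]=0
\end{equation}
for all test 2-forms $f,f'$ on any oriented 4-dimensional globally hyperbolic space-time. Of the hypotheses of \cite{CRV} we keep only linearity, essential self-adjointness, the homogeneous Maxwell equation and strong causality.

The second, Theorem \ref{thm.main}, decides the question of general loops. If the vacuum is cyclic, then
\begin{center}
\emph{$\lambda(p)$ and $\lambda(q)$ commute for all causally disjoint loops $p,q$\\ if, and only if, $F$ is a generalized free field.}
\end{center}
So the expectation expressed in \cite{CRV} is correct, even for linked loops, and it characterizes the fields with c-number commutator. For every other field the restriction of the causality relation to special loops cannot be removed.\smallskip

Let us compare the proofs with earlier work. In the Minkowski vacuum sector, the infinitesimal form of (\ref{intro}) can be read off from \cite{BCRV19}. What is new in (\ref{intro}) is the commutation of the unitaries for all supports, on space-times of arbitrary topology, without symmetries and without a centrality assumption. Section \ref{sec.flux} borrows three ideas from \cite{BCRV16,BCRV17}: a causal Poincar\'e lemma, the flattening of loops onto a time slice, and the conflict between the symmetry of the linking number and the antisymmetry of the commutator. However, unbounded operators which commute on a common core need not have commuting exponentials \cite{Nel}. We therefore work with unitaries throughout, and obtain both centrality and vanishing of the group commutator from a closed chain of five rings.

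In Section \ref{sec.loops} we test the holonomy of a parallelogram with a field which is spacelike to the sides but not to the diagonal. An X-ray inversion then forces a double commutator to vanish on a large set. The passage from there to a c-number commutator is a variant of a theorem of Landau \cite{Lan,Kuc}. For scalar fields, criteria of generalized freeness in terms of truncated functions and multiple commutators go back to \cite{Gre,Bau}. We know of no earlier criterion in terms of localization on loops.

\section{Preliminaries}

This section fixes the geometric setting and the assumptions on the field, and recalls the representation of \cite{CRV} in the form we shall need.

\subsection{Globally hyperbolic space-times}

Let $M$ be a connected, oriented and time-oriented globally hyperbolic space-time of dimension 4. By \cite{BS} we may write $M=\bR\times\Sigma$, where the slices $\{t\}\times\Sigma$ are spacelike Cauchy surfaces, the lines $\bR\times\{x\}$ are timelike, and $t$ increases strictly along future-directed causal curves. The projection onto $\Sigma$ is denoted by $\pi$.

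We write $K\perp K'$ if $K$ does not meet $J^+(K')\cup J^-(K')$. We shall use the following standard facts. The causal relation is closed. For compact $K,K'$ the sets $J^\pm(K)$ are closed and $J^+(K)\cap J^-(K')$ is compact. Every point has arbitrarily small causally convex neighbourhoods. The \emph{causal hull} of $K$ is
\[
K^\diamond:=J^+(K)\cap J^-(K) \ .
\]

A \emph{test form} is an element $f$ of the space $\Omega^2_c(M)$ of real, smooth, compactly supported 2-forms, and $df$ is its \emph{boundary}. Write $f=dt\wedge a_t+b_t$, where $a_t,b_t$ are forms on $\Sigma$. Then
\begin{equation}
\label{df}
df=dt\wedge(\dot b_t-d_\Sigma a_t)+d_\Sigma b_t \ .
\end{equation}
Hence the 1-form $\pi_*f:=\int_\bR a_t\,dt\in\Omega^1_c(\Sigma)$ is closed outside $\pi(\supp df)$.

\subsection{The electromagnetic field}

By an \emph{electromagnetic field} on $M$ we mean a map $f\mapsto F(f)$, formally $F(f)=\int F\wedge f$, with the following properties.
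\begin{itemize}
\item[(F1)] $F$ is a real linear map from test forms to essentially self-adjoint operators on a common dense domain $\cD$ of a Hilbert space $\cH$.
\item[(F2)] $F(d\theta)=0$ for every $\theta\in\Omega^1_c(M)$.
\item[(F3)] $e^{iF(f)}$ and $e^{iF(f')}$ commute if $\supp f\perp\supp f'$.
\end{itemize}
Exponentials always refer to closures. We write $f\sim f'$ if $e^{isF(f)}$ and $e^{itF(f')}$ commute for all real $s,t$.

\begin{lemma}
\label{lem.linear}
For each $f'$, the set of those $f$ with $f\sim f'$ is a linear space containing the forms $d\theta$, $\theta\in\Omega^1_c(M)$. If $f\sim g$, then $e^{iF(f+g)}=e^{iF(f)}e^{iF(g)}$.
\end{lemma}
\begin{proof}
For any $f,g$, the sum of the closures of $F(f)$ and $F(g)$ is a symmetric extension of $F(f+g)$. So it is essentially self-adjoint, with the same closure. The Trotter formula \cite[Theorem VIII.31]{RS} then gives
\[
e^{itF(f+g)}=\lim_{n\to\infty}\big(e^{itF(f)/n}e^{itF(g)/n}\big)^n
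\]
in the strong topology. Together with (F2), this implies the assertions.
\end{proof}

\paragraph{Vacuum fields.} Let $M$ be the Minkowski space-time, with product $x\cdot y$ of signature $(+,-,-,-)$. We call $F$ a \emph{vacuum field} if, besides (F1)--(F3), it satisfies the remaining assumptions of \cite[Section 2.2]{CRV}. That is, the components $F_{\mu\nu}$ are operator-valued tempered distributions leaving $\cD$ invariant. They transform as a tensor under a strongly continuous unitary representation $U$ of the Poincar\'e group, which preserves $\cD$ and obeys the spectrum condition. The translation invariant vectors are the multiples of an invariant unit vector $\Omega\in\cD$. In \cite{CRV} strong causality is stated componentwise, which is equivalent to (F3) by the Trotter formula.

For a vacuum field $f\sim g$ implies $[F(f),F(g)]=0$ on $\cD$, and all identities between unbounded operators will be understood on $\cD$. Let $\cP(O)$ be the polynomial algebra of the fields supported in $O$, and $\cP:=\cP(M)$. If $\Omega$ is cyclic for $\cP$, the Reeh--Schlieder theorem \cite[Section 4-2]{SW} says that $\cP(O)\Omega$ is dense for every nonempty open set $O$.

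For a scalar test function $\varphi$ and vectors $u,v,y$ we put $\varphi_y:=\varphi(\,\cdot-y)$ and $F_{u,v}:=u^\mu v^\nu F_{\mu\nu}$. By (F2), $y\mapsto F_{\mu\nu}(\varphi_y)$ is a smooth closed 2-form in the sense of matrix elements on $\cD$.

\subsection{Smearing loops and their holonomies}

Let $F$ be a vacuum field. Smearing functions will be real and of compact support. The normalization $0\in\supp\varphi$ of \cite{CRV} can always be achieved by translating $\varphi$ and the vertices in opposite directions, so we drop it. The flux through a smearing triangle $c=(c_0,c_1,c_2;\varphi)$ is
\[
F\langle c\rangle:=\int_{t_1,t_2\geq0,\ t_1+t_2\leq 1}F_{u,v}(\varphi_{c_0+t_1u+t_2v})\,dt_1dt_2 \ ,\qquad u=c_1-c_0 \ ,\ v=c_2-c_0 \ .
\]
It equals $F(f_c)$ for a test form $f_c$, and the \emph{electromagnetic 2-cochain} is $\rw(c):=\exp(iF\langle c\rangle)$.

An edge $b:[0,1]\to M$ smeared with $\varphi$ defines the current $\int_0^1\varphi_{b(t)}\,\dot b\,dt$, whose support $|b|$ lies in $b+\supp\varphi$. By Stokes' theorem $df_c$ is, up to Hodge duality, the sum of the currents of the three edges of $c$. We set $|\partial c|:=\supp df_c$.

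A \emph{loop} $p$ is a closed polygon with vertices $a_0,a_1,\dots,a_n=a_0$ and one smearing function $\varphi$, taken to be reduced as a word in its edges. Its support $|p|$ is the union of the supports of the edges. Its \emph{skeleton} $\mathrm{sk}(p)$ is the union of $|p|$ with the supports of the diagonals $(a_0,a_i;\varphi)$. The triangles $c^i:=(a_0,a_{i-1},a_i;\varphi)$ form the \emph{fan} of $p$, and we define
\begin{equation}
\label{lambda}
\lambda(p):=\rw(c^n)\cdots\rw(c^1) \ ,\qquad W(p):=\exp\Big(i\sum_{j=1}^n F\langle c^j\rangle\Big) \ .
\end{equation}
The \emph{holonomy} $\lambda$ is the representation $\lambda^{em}$ of the group of loops constructed in \cite[Section 4.4]{CRV}. The operator $W(p)$ is the \emph{Wilson loop}. The two agree on triangles, but $W$ is in general not multiplicative.

\section{Fluxes and their boundaries}
\label{sec.flux}

Throughout this section $F$ is any electromagnetic field on $M$. We first give a cohomological criterion for $f\sim f'$. We use it to transfer the problem to a Cauchy surface, where it is solved by an argument on linked rings.

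\subsection{A causal Poincar\'e lemma}

The next lemma extends the one in the appendix of \cite{BCRV16} from double cones to arbitrary compact sets, and to curved space-times.

\begin{lemma}
\label{lem.poincare}
Let $K$ be compact, and let $f$ be a test form with $\supp df\perp K$. If $\pi_*f$ is exact on a neighbourhood of $\pi(K^\diamond)$, then $f=d\theta+h$ with $\theta\in\Omega^1_c(M)$ and $\supp h\perp K$.
\end{lemma}
\begin{proof}
Choose $\chi\in C^\infty_c(\Sigma)$ with $\pi_*f=d\chi$ on an open neighbourhood $N$ of $\pi(K^\diamond)$, and $\eta\in C_c^\infty(\bR)$ with integral 1. Adding $d(\chi\,\eta\,dt)$ to $f$, we may assume that $\pi_*f=0$ on $N$. With $f=dt\wedge a_t+b_t$, define the 1-forms
\[
\theta_+:=-\int_t^\infty a_s\,ds \ ,\qquad \theta_-:=\int_{-\infty}^t a_s\,ds \ .
\]
They coincide on $\pi^{-1}(N)$, and $\supp\theta_\pm\subseteq J^\mp(\supp f)$. By (\ref{df}), $d\theta_+=f$ at a point $(t,x)$ if $df$ vanishes on $[t,\infty)\times\{x\}$. So $d\theta_+=f$ on the complement of $J^-(\supp df)$, which is an open neighbourhood of $J^+(K)$. Likewise $d\theta_-=f$ near $J^-(K)$.

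The closed sets $J^\pm(K)\setminus\pi^{-1}(N)$ are disjoint, since $K^\diamond\subseteq\pi^{-1}(N)$. Take a smooth function $\rho$ equal to 1 near $J^+(K)\setminus\pi^{-1}(N)$ and to 0 near $J^-(K)\setminus\pi^{-1}(N)$. Then $\theta':=\rho\,\theta_++(1-\rho)\theta_-$ equals $\theta_\pm$ near $J^\pm(K)$. Thus $d\theta'=f$ near $J:=J^+(K)\cup J^-(K)$, and $J\cap\supp\theta'$ lies in the compact set
\[
\big(J^+(K)\cap J^-(\supp f)\big)\cup\big(J^-(K)\cap J^+(\supp f)\big) \ .
\]
Multiplying $\theta'$ by a compactly supported function equal to 1 near this set, we get $\theta\in\Omega^1_c(M)$ with $\theta=\theta'$ near $J$. Hence $h:=f-d\theta$ vanishes near $J$.
\end{proof}

\begin{lemma}
\label{lem.criterion}
Let $K':=\supp df'$ and $\supp df\perp K'$. If $\pi_*f$ is exact near $\pi(K'^\diamond)$, then $f\sim f'$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem.poincare} and \ref{lem.linear} it suffices to show that $h\sim f'$ whenever $\supp h\perp K'$. Let $z\perp K'$. Then $\pi(z)\notin\pi(K')$, so $\pi_*f'$ is closed, hence exact, on a ball $B$ around $\pi(z)$. Choose a compact neighbourhood $O$ of $z$ with $O\perp K'$ and $O^\diamond\subseteq\pi^{-1}(B)$. Lemma \ref{lem.poincare}, applied to $f'$ and $O$, gives $F(f')=F(h')$ with $\supp h'\perp O$. By (F3), every test form supported in $O$ is in relation $\sim$ with $f'$. A partition of unity and Lemma \ref{lem.linear} complete the proof.
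\end{proof}

Applying the lemma to $f_1-f_2$, we find that if $\pi_*f_1=\pi_*f_2$ and both $\supp df_1$ and $\supp df_2$ are causally disjoint from $\supp df'$, then
\begin{equation}
\label{replace}
f_1\sim f'\iff f_2\sim f' \ .
\end{equation}

\subsection{Reduction to a Cauchy surface}

For $\alpha\in\Omega^1_c(\Sigma)$ and $\eta\in C_c^\infty(\bR)$ with integral 1, put $\alpha_\eta:=\eta\,dt\wedge\alpha$. Then $\pi_*\alpha_\eta=\alpha$ and $\supp d\alpha_\eta\subseteq\supp\eta\times\supp d\alpha$. We write $\alpha\approx\alpha'$ if $\alpha_\eta\sim\alpha'_\eta$ for all $\eta$ supported in a sufficiently small neighbourhood of 0.

The relation $\approx$ is symmetric, and for fixed $\alpha'$ the forms $\alpha\approx\alpha'$ make up a linear space. Moreover
\begin{equation}
\label{exact}
\alpha \text{ exact near }\supp d\alpha' \quad\Longrightarrow\quad \alpha\approx\alpha' \ .
\end{equation}
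In fact, $\supp d\alpha$ and $S':=\supp d\alpha'$ are then disjoint, so the boundaries of $\alpha_\eta$ and $\alpha'_\eta$ are causally disjoint for narrow $\eta$. The compact sets $([-\eps,\eps]\times S')^\diamond$ decrease to $\{0\}\times S'$ as $\eps\to0$, so Lemma \ref{lem.criterion} applies.

\begin{lemma}
\label{lem.flat}
Let $\supp df\perp\supp df'$, and put $\alpha:=\pi_*f$, $\alpha':=\pi_*f'$. Then $d\alpha$ and $d\alpha'$ have disjoint supports, and $\alpha\approx\alpha'$ implies $f\sim f'$.
\end{lemma}
\begin{proof}
Let $K,K'\subseteq[-t_0,t_0]\times\Sigma$ be the supports of $df,df'$. The fibres of $\pi$ are timelike, so $\pi(K)\cap\pi(K')=\emptyset$. This proves the first claim.

For $0\leq u\leq t_0$ put $\kappa_u(t):=\max(-u,\min(t,u))$ and $c_u:=\kappa_u\times\mathrm{id}_\Sigma$. We claim that $c_u$ preserves causal disjointness of points. Let $z=(t,x)\perp z'=(t',x')$, and suppose that $c_uz'\in J^+(c_uz)$. Since $x\neq x'$, we have $\kappa_u(t)<\kappa_u(t')$. Then $\kappa_u(t)<u$, which gives $t\leq\kappa_u(t)$, and similarly $\kappa_u(t')\leq t'$. So $z,c_uz,c_uz',z'$ is a causal chain, a contradiction.

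By compactness there is $\eps>0$ such that, for every $u$, the points of $c_uK$ remain causally disjoint from those of $c_uK'$ when their time coordinates are changed by at most $\eps$. Choose $t_0=u_0>u_1>\dots>u_n=0$ with steps smaller than $\eps/2$. Choose increasing diffeomorphisms $k_j$ of $\bR$, with $k_0=\mathrm{id}$ and $|k_j-\kappa_{u_j}|\leq\eps/2$ on $[-t_0,t_0]$. Let $f_j,f'_j$ be the push-forwards of $f,f'$ by $k_j\times\mathrm{id}_\Sigma$, so that $\pi_*f_j=\alpha$ and $\pi_*f_j'=\alpha'$. Finally put $f_{n+1}:=\alpha_\eta$ and $f'_{n+1}:=\alpha'_\eta$, with $\supp\eta\subseteq[-\eps,\eps]$.

For $0\leq j\leq n$, the boundaries of $f_j$ and $f_{j+1}$ are supported within a time shift $\eps$ of $c_{u_j}K$, and similarly for the primed forms. Using (\ref{replace}) twice,
\[
f_j\sim f_j'\iff f_{j+1}\sim f'_j\iff f_{j+1}\sim f'_{j+1} \ .
\]
Hence $f\sim f'$ is equivalent to $\alpha_\eta\sim\alpha'_\eta$.
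\end{proof}

\subsection{A chain of five rings}

We start with the algebraic core of the argument.

\begin{lemma}
\label{lem.five}
Let $u_j$, $j\in\bZ_5$, be strongly continuous one-parameter unitary groups. Assume that, for all $j,s,t$, the operator $u_j(s)$ commutes with $u_{j+2}(t)$ and with $u_{j-1}(t)u_{j+1}(-t)$. Then $u_0$ and $u_1$ commute.
\end{lemma}
\begin{proof}
Put $\langle X,Y\rangle:=X^{-1}Y^{-1}XY$. This is unchanged if $X$ is multiplied on the left by a unitary commuting with $Y$, or if $Y$ is multiplied on the left by a unitary commuting with $X$. So the functions $z_{jk}(s,t):=\langle u_j(s),u_k(t)\rangle$ satisfy
\[
z:=z_{01}=z_{21}=z_{23}=z_{43}=z_{40}=z_{10} \ .
\]
The equality $z=z_{23}$ shows that $z(s,t)$ commutes with the group $u_0$, and $z=z_{43}$ shows that it commutes with $u_1$. Now
\[
\langle X_1X_2,Y\rangle=X_2^{-1}\langle X_1,Y\rangle X_2\,\langle X_2,Y\rangle \ ,\qquad \langle Y,X\rangle=\langle X,Y\rangle^{-1} \ .
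\]
It follows that $z(ms,nt)=z(s,t)^{mn}$ for all integers $m,n$. The equality $z_{01}=z_{10}$ gives $z(s,s)=z(s,s)^{-1}$, and therefore $z(s,s)=z(s/2,s/2)^4=1$. Hence $z(ms,ns)=1$ for all $m,n,s$, and $z=1$ by strong continuity.
\end{proof}

\paragraph{The model chain.} Fix a closed chain of five disjoint oriented smooth circles $\mu_j\subset\bR^3$, $j\in\bZ_5$, where $\mu_0$ is round and
\[
\Lk(\mu_j,\mu_{j+1})=1 \ ,\qquad \Lk(\mu_j,\mu_{j+2})=0 \ .
\]
Such a chain is obtained from five separate circles by clasping consecutive ones, since each clasp can be given either sign. Let $T_j$ be open tubular neighbourhoods of the $\mu_j$ with disjoint compact closures, where $\overline{T}_0$ misses the axis of $\mu_0$.

The Thom form of $\mu_j$ supported in $T_j$ has a primitive $m_j\in\Omega^1_c(\bR^3)$, because $H^2_c(\bR^3)=0$. With a suitable sign, $\oint_\gamma m_j=\Lk(\gamma,\mu_j)$ for every loop $\gamma$ outside $T_j$ \cite{BT}. In particular, the integral of $m_0$ along the axis of $\mu_0$ is $\pm1$. Recall that a closed 1-form on a tube is exact if its period on the core vanishes.

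\begin{lemma}
\label{lem.ring}
Identify $\bR^3$ with an open subset of $\Sigma$ by any embedding, and extend the $m_j$ by zero. Then $m_0\approx\alpha'$ for every $\alpha'\in\Omega^1_c(\Sigma)$ which is closed on $T_0$.
\end{lemma}
\begin{proof}
The linking number is symmetric, so both $m_{j+2}$ and $m_{j-1}-m_{j+1}$ have zero period on $\mu_j$. They are thus exact on $T_j$, and by (\ref{exact})
\[
m_{j+2}\approx m_j \ ,\qquad m_{j-1}-m_{j+1}\approx m_j \ .
\]
For narrow $\eta$, Lemma \ref{lem.linear} shows that the groups $u_j(t):=\exp\big(itF((m_j)_\eta)\big)$ satisfy the hypotheses of Lemma \ref{lem.five}. So $m_1\approx m_0$. If $r:=\oint_{\mu_0}\alpha'$, then $\alpha'-r\,m_1$ is exact on $T_0$. Hence $\alpha'-r\,m_1\approx m_0$, and the claim follows by linearity.
\end{proof}

\begin{theorem}[Localization of fluxes]
\label{thm.flux}
Let $F$ satisfy \emph{(F1)--(F3)} on $M$. If $f,f'$ are test forms with $\supp df\perp\supp df'$, then
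\[
e^{iF(f)}e^{iF(f')}=e^{iF(f+f')}=e^{iF(f')}e^{iF(f)} \ .
\]
\end{theorem}
\begin{proof}
By Lemmas \ref{lem.flat} and \ref{lem.linear} it suffices to prove $\alpha\approx\alpha'$ when $d\alpha$ and $d\alpha'$ have disjoint supports. Put $V:=\Sigma\setminus\supp d\alpha$. Then $d\alpha'$ defines a class in $H^2_c(V)$, which is isomorphic to $H_1(V;\bR)$ by Poincar\'e duality \cite[Theorem 3.35]{Hat}. This class is a finite real combination $\sum_k r_k[\gamma_k]$ of loops in $V$. As $\dim V=3$, we may take the $\gamma_k$ smooth, embedded and pairwise disjoint.

For each $k$, embed $\bR^3$ in $\Sigma$ so that the image misses the other loops and meets $\gamma_k$ exactly in the axis of $\mu_0$. Let $\nu_k$ be the resulting copy of $\pm m_0$, with the sign chosen so that $\oint_{\gamma_l}\nu_k=\delta_{kl}$. Next choose disjoint tubular neighbourhoods $N_k\subseteq V$ of the $\gamma_k$ which miss all the copies of $T_0$, and Thom forms $\omega_k$ supported in $N_k$. There is $\beta\in\Omega^1_c(V)$ such that
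\[
d\alpha''=\sum_k r_k\,\omega_k \ ,\qquad \alpha'':=\alpha'-\beta \ .
\]
The form $\alpha-\sum_k\big(\oint_{\gamma_k}\alpha\big)\nu_k$ is closed with zero period on each $N_l$. So it is in relation $\approx$ with $\alpha''$, by (\ref{exact}). Lemma \ref{lem.ring} gives $\nu_k\approx\alpha''$ for each $k$, and therefore $\alpha\approx\alpha''$. Finally $\beta$ vanishes near $\supp d\alpha$, so $\beta\approx\alpha$ by (\ref{exact}). We conclude that $\alpha\approx\alpha'$.
\end{proof}

\begin{remark}
We add three comments on the scope of the theorem.
\begin{enumerate}
\item The case $df=0$ is included. So fluxes through closed surfaces are central, also for interacting fields; for the free field see \cite{DL}.
\item In Minkowski space-time, any field obeying (F1)--(F3) represents the universal algebra of \cite{BCRV16}, and all the topological charges of that algebra are represented by the identity.
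\item Linearity cannot be weakened to the spacelike linearity of \cite{BCRV17}, in view of the examples given there. Nor does the statement extend to the fluxes of two different closed 2-forms, by Roberts' example.
\end{enumerate}
\end{remark}

\section{Localization of the QED representation}
\label{sec.loops}

From now on $F$ is a vacuum field on the Minkowski space-time. We first record the commutation relations that hold for every such field. We then show that the holonomies are localized on their loops only for generalized free fields.

\subsection{Triangles, Wilson loops and skeleta}

\begin{theorem}
\label{thm.triangles}
For all smearing triangles $c,c'$ and all loops $p,q$, linked or not:
\begin{itemize}
\item[(i)] $[\rw(c),\rw(c')]=0$ if $|\partial c|\perp|\partial c'|$;
\item[(ii)] $[W(p),W(q)]=0$ if $|p|\perp|q|$;
\item[(iii)] $[\lambda(p),\lambda(q)]=0$ if $\mathrm{sk}(p)\perp\mathrm{sk}(q)$.
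\end{itemize}
\end{theorem}
\begin{proof}
(i) is a case of Theorem \ref{thm.flux}. So is (ii), since the diagonals cancel in the boundary of $\sum_jf_{c^j}$, which is therefore supported in $|p|$. For (iii), each triangle $c^j$ in the fan of $p$ has $|\partial c^j|\subseteq\mathrm{sk}(p)$, so (i) applies to each pair of factors in (\ref{lambda}).
\end{proof}

Any smearing 2-chain with boundary $\partial c$ has a support containing $|\partial c|$. Thus (i) contains the causality property of \cite[Theorem 4.6]{CRV}. It remains to see whether the diagonals can be dropped from (iii).

\subsection{Parallelograms and double commutators}

In this subsection we assume:
\begin{itemize}
\item[(L)] $[\lambda(p),\lambda(q)]=0$ whenever $p$ is a parallelogram, $q$ is a triangle and $|p|\perp|q|$.
\end{itemize}
Given a parallelogram $P$ with consecutive vertices $a,x,y,z$ and perimeter $\partial P$, we set
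\[
X(\varphi):=F\langle a,x,y;\varphi\rangle \ ,\qquad \Phi(\varphi):=X(\varphi)+F\langle a,y,z;\varphi\rangle \ .
\]
So $\Phi(\varphi)$ is the flux through $P$, and $X(\varphi)$ is the flux through one half of it.

\begin{lemma}
\label{lem.second}
If $\supp g\perp\partial P+\supp\varphi$, then $[\Phi(\varphi),F(g)]=0$ and $\big[[\Phi(\varphi),X(\varphi)],F(g)\big]=0$.
\end{lemma}
\begin{proof}
The first relation follows from Theorem \ref{thm.flux}. For the second, write $\Phi,X$ for $\Phi(\varphi),X(\varphi)$. The holonomy of $\partial P$, based at $a$ and smeared with $s\varphi$, is $L_s=e^{is(\Phi-X)}e^{isX}$. Since $\cD$ is invariant under the fields, we can expand the two factors one after the other. For $\xi\in\cD$ this gives
\[
L_s\xi=\xi+is\Phi\xi-\frac{s^2}{2}\big(\Phi^2+[\Phi,X]\big)\xi+O(s^3)
\]
in norm, and $L_s^*\xi$ has the adjoint expansion.

Let $\supp\psi\subseteq\supp g$ and $Y:=F\langle0,\eps u,\eps v;\psi\rangle$. For small $\eps$, (L) implies that $L_s$ commutes with all $e^{itY}$. Hence $(L_s^*\xi',Y\xi)=(Y\xi',L_s\xi)$ for $\xi,\xi'\in\cD$. The terms of order $s$ and $s^2$ show that $Y$ commutes with $\Phi$ and with $[\Phi,X]$. As $\eps\to0$, the matrix elements of $2\eps^{-2}Y$ tend to those of $F_{u,v}(\psi)$. The claim follows because $F(g)$ is a finite sum of such operators.
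\end{proof}

Let $e$ be a spacelike vector, $v$ any vector, $\psi$ a smearing function and $g$ a test form. We define
\[
T(g):=\int_\bR\big[F_{v,e}(\psi_{\tau e}),F(g)\big]\,d\tau \ .
\]
By causality the integrand vanishes for large $|\tau|$. So $T(g)$ is a commutator of two compactly supported fields, and it commutes with all fields localized sufficiently far away in a spacelike direction.

\begin{lemma}
\label{lem.xray}
If $\supp k\perp\supp g$, then $[F(k),T(g)]=0$.
\end{lemma}
\begin{proof}
Let $\chi$ be a smearing function. We proceed in three steps.\smallskip

\emph{Step 1.} Let $e$ and $n$ span a spacelike 2-plane, and suppose that
\begin{equation}
\label{rays}
\supp\chi+\tau(n\pm e)\ \perp\ \supp g \qquad\text{for all }\tau\geq0\text{ and both signs.}
\end{equation}
We show that $[F_{e,n}(\chi),T(g)]=0$. For $R>0$, take the parallelogram $P$ with vertices $a=-Re$, $x=-Rn$, $y=Re$, $z=Rn$, and the smearing functions
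\[
\varphi_1:=(\partial_{n+e}\partial_{n-e}\chi)_{Rn} \ ,\qquad \varphi_2:=\partial_v\psi \ .
\]
The perimeter $\partial P$ lies in a spacelike plane, at a distance from the origin proportional to $R$. The translate $P+Rn$ has two sides on the rays $\bR_+(n\pm e)$. Its other two sides and its diagonal $[a,y]+Rn$ are again at a spacelike distance proportional to $R$. So, for large $R$, the support of $g$ is causally disjoint from
\[
\partial P+\supp\varphi_2 \ ,\qquad \partial P+\supp\varphi_1 \ ,\qquad [a,y]+\supp\varphi_1 \ .
\]
Apply Lemma \ref{lem.second} to $\varphi_1$, $\varphi_2$ and $\varphi_1+\varphi_2$. The mixed terms and the Jacobi identity give
\[
\big[\Phi(\varphi_1),[X(\varphi_2),F(g)]\big]+\big[\Phi(\varphi_2),[X(\varphi_1),F(g)]\big]=0 \ .
\]
The boundary of the triangle $(a,x,y;\varphi_1)$ is causally disjoint from $\supp g$. So the second summand vanishes, by Theorem \ref{thm.flux}.

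To evaluate the first summand, consider the closed 2-form $\omega:w\mapsto F_{\mu\nu}(\psi_w)$. Replacing $\psi$ by $\partial_v\psi$ turns it into $-\partial_v\omega=-d\,\iota_v\omega$, where $\iota_v$ is the contraction with $v$. By Stokes' theorem, $X(\varphi_2)$ is the integral of $-\iota_v\omega$ along the boundary of the triangle $(a,x,y)$. Only the side $[a,y]$ contributes to the commutator with $F(g)$. Hence, for large $R$,
\[
[X(\varphi_2),F(g)]=\pm T(g) \ .
\]
On the other hand, $P+Rn$ is parametrized by $\sigma(n+e)+\tau(n-e)$ with $0\leq\sigma,\tau\leq R$. Integrating the two derivatives in $\varphi_1$, we get
\[
\Phi(\varphi_1)=\pm2\,F_{e,n}\big(\chi-\chi_{R(n+e)}-\chi_{R(n-e)}+\chi_{2Rn}\big) \ .
\]
For large $R$ the last three terms commute with $T(g)$, which does not depend on $R$. Thus $[F_{e,n}(\chi),T(g)]=0$.\smallskip

\emph{Step 2.} We show that $[F_{e,n}(\chi),T(g)]=0$ for all vectors $n$ whenever $\supp\chi\perp\supp g$. By partitions of unity we may assume that $\chi$ and $g$ are supported in small neighbourhoods of two points with spacelike difference $r$ (first point minus second). Consider the vectors $n$ which span a spacelike 2-plane with $e$ and satisfy $r\cdot n<-|r\cdot e|$. They form a nonempty open set, which therefore contains a basis of $\bR^4$. For such $n$ and for $r'$ near $r$, all coefficients of
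\[
\big(r'+\tau(n\pm e)\big)^2=r'^2+2\tau\,r'\cdot(n\pm e)+\tau^2(n\pm e)^2
\]
are negative. So (\ref{rays}) holds for the four basis vectors if the neighbourhoods are small. Step 1 and linearity in $n$ give the claim.\smallskip

\emph{Step 3.} Localize $\chi$ and $g$ as in Step 2, and choose $e'=\pm e$ with $r\cdot e'\leq0$. If the neighbourhoods are small, then $\supp\chi+\tau e'\perp\supp g$ for all $\tau\geq0$. The 2-form $G_{\mu\nu}(w):=[F_{\mu\nu}(\chi_w),T(g)]$ is closed. By Step 2, $\iota_eG=0$ on a neighbourhood of the ray $\bR_+e'$. There $\partial_eG=d\,\iota_eG=0$, so $G$ is constant along the ray. It vanishes far out on the ray, and hence $G(0)=0$. This proves the lemma.
\end{proof}

\begin{proposition}
\label{prop.double}
Assume \emph{(L)}. Then, for all test forms $f,g,k$,
\begin{equation}
\label{double}
\big[F(k),[F(f),F(g)]\big]=0\qquad\text{if }\ \supp k\perp\supp g\ \text{ or }\ \supp k\perp\supp f \ .
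\end{equation}
\end{proposition}
\begin{proof}
By antisymmetry we may suppose $\supp k\perp\supp g$. Fix $\xi,\xi'\in\cD$ and a smearing function $\psi$, and put
\[
C_{u,v}(w):=\big(\xi',\big[F(k),[F_{u,v}(\psi_w),F(g)]\big]\xi\big) \ .
\]
Let $S$ be a spacelike hyperplane through the origin. By causality, the restriction of $C$ to $S$ is a smooth 2-form of compact support. Lemma \ref{lem.xray}, applied to $\psi_w$, says that $\int C_{v,e}(w+\tau e)\,d\tau=0$ for all $w,v\in S$ and $0\neq e\in S$. So the Fourier transform on $S$ satisfies $\widehat C_{v,e}(\kappa)=0$ whenever $e\cdot\kappa=0$.

An antisymmetric form on a 3-dimensional space whose kernel contains a plane is zero. Therefore $\widehat C=0$, and $C_{u,v}(0)=0$ for $u,v\in S$. As $S$ varies, the pairs $(u,v)$ cover a nonempty open subset of $\bR^4\times\bR^4$. By bilinearity $C(0)=0$, which is the claim.
\end{proof}

\subsection{Causality on arbitrary loops}

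Relation (\ref{double}) says that $[F(f),F(g)]$ is localized both on $\supp f$ and on $\supp g$. For bounded operators, Landau's theorem states that an operator localized in this sense in two double cones with disjoint closures is a scalar \cite[Theorem 3.1.1]{Kuc}. We give a direct proof of the version needed here.

\begin{proposition}
\label{prop.cnumber}
If $\Omega$ is cyclic for $\cP$ and \emph{(\ref{double})} holds, then every commutator $[F(f),F(g)]$ is a multiple of the identity.
\end{proposition}
\begin{proof}
Put $Z:=[F(f),F(g)]$. It is skew-symmetric on $\cD$ for real $f,g$.\smallskip

\emph{Distinct points.} Let $x\neq y$. After exchanging their names if necessary, there is a future-directed null vector $\ell$ with $\ell\cdot y<\ell\cdot x$. Choose $z$ with $\ell\cdot y<\ell\cdot z<\ell\cdot x$. Moving $z$ far in a spacelike direction orthogonal to $\ell$, we can also make it spacelike to $x$ and $y$. These conditions persist for the points of small neighbourhoods $O_x,O_y,O_z$. Since $(z+\tau\ell-x)^2=(z-x)^2+2\tau\,\ell\cdot(z-x)$, and likewise for $y$, we have
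\[
O_z+\tau\ell\perp O_x\quad(\tau\geq0) \ ,\qquad O_z+\tau\ell\perp O_y\quad(\tau\leq0) \ .
\]
Let $f,g$ be supported in $O_x,O_y$, and let $B\in\cP(O_z)$. By (\ref{double}), $Z$ commutes with $U(\tau\ell)BU(-\tau\ell)$ for every real $\tau$. So
\[
-(Z\Omega,U(\tau\ell)B\Omega)=(B^*\Omega,U(-\tau\ell)Z\Omega) \ .
\]
By the spectrum condition, the two sides are Fourier transforms of finite measures on opposite half-lines. Hence they are constant. In particular $(Z\Omega,B\Omega)=(Z\Omega,EB\Omega)$, where $E$ projects onto the vectors fixed by $U(\bR\ell)$.

Now $E$ is the sum of the vacuum projection and of the energy-momentum spectral projection $E'$ of the open ray through $\ell$. The projection $E'$ is orthogonal to $U(\Lambda)E'U(\Lambda)^*$ for every rotation $\Lambda$ that moves the ray. Letting $\Lambda\to1$, we find $E'=0$. The Reeh--Schlieder theorem then shows that $Z\Omega$ is proportional to $\Omega$. By partitions of unity, this holds whenever $f$ and $g$ have disjoint supports.\smallskip

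\emph{Coinciding points.} Fix $g$, and let $\Psi$ be orthogonal to $\Omega$ with compact energy-momentum support $\Delta$. We have just seen that the tempered distribution $f\mapsto(\Psi,[F(f),F(g)]\Omega)$ is supported in $\supp g$. So its Fourier transform is entire.

Suppose that the momentum transfer of $F(f)$ lies in the unit ball $Q$ around $(0,\mathbf p)$, with $|\mathbf p|$ large. Then $F(f)\Omega=0$. Moreover $F(f)F(g)\Omega$ has energy-momentum support in $Q+\overline V_+$, where $\overline V_+$ is the closed forward light cone, and this set misses $\Delta$. Thus the Fourier transform vanishes on an open set, and so everywhere. The vectors $\Psi$ are dense in the orthogonal complement of $\Omega$. Hence $Z\Omega=\zeta\Omega$, with $\zeta$ imaginary, for all test forms $f,g$.\smallskip

Finally take $O$ open and spacelike to both supports. The skew-symmetric operator $Z-\zeta$ commutes with $\cP(O)$, so it vanishes on the dense subspace $\cP(O)\Omega$. Therefore it vanishes on $\cD$. The result extends to Schwartz forms by separate continuity in $f$ and $g$.
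\end{proof}

The next lemma is classical, cf.\ \cite{Gre}. We include a proof which does not require a mass gap.

\begin{lemma}
\label{lem.weyl}
If $\Omega$ is cyclic for $\cP$ and all commutators $[F(f),F(g)]$ are scalars, then $e^{iF(f)}e^{iF(g)}$ equals $e^{iF(f+g)}$ up to a phase.
\end{lemma}
\begin{proof}
The one-point function is a Lorentz invariant constant 2-form, so it vanishes. Fix $F_j=F(f_j)$, $j=1,\dots,n$. Let $w_j$ be the vacuum expectation value of $F_1\cdots F_n$ with the factor $F_j$ omitted, and put
\begin{align*}
D(f)&:=(\Omega,F(f)F_1\cdots F_n\Omega)-\sum_jw_j\,(\Omega,F(f)F_j\Omega)\\
&\phantom{:}=(\Omega,F_1\cdots F_nF(f)\Omega)-\sum_jw_j\,(\Omega,F_jF(f)\Omega) \ .
\end{align*}
The second expression is obtained by commuting $F(f)$ to the right. Thus there are vectors $\Xi,\Xi'$ such that
\[
D(f_y)=(U(y)F(f)\Omega,\Xi)=(\Xi',U(y)F(f)\Omega)
\]
for all translates $f_y$ of $f$. This function of $y$ is the Fourier transform of a finite measure supported in $\overline V_+\cap(-\overline V_+)=\{0\}$. The measure has no atom at 0, because $F(f)\Omega$ is orthogonal to $\Omega$. So $D=0$, which is Wick's rule.

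Consequently $F$, restricted to $\cP\Omega$, is unitarily equivalent to a Segal field on Fock space. The dense subspace $\cP\Omega$ consists of analytic vectors and is thus a core for each $F(f)$. The claim follows from the Weyl relations \cite[Theorems X.39 and X.41]{RS}.
\end{proof}

\begin{theorem}[Localization of holonomies]
\label{thm.main}
Let $F$ be a vacuum field with $\Omega$ cyclic for $\cP$. The following are equivalent:
\begin{itemize}
\item[(i)] $[\lambda(p),\lambda(q)]=0$ for all loops $p,q$ with $|p|\perp|q|$;
\item[(ii)] the same relation holds when $p$ is a parallelogram and $q$ is a triangle;
\item[(iii)] $F$ is a generalized free field, that is, its commutators are multiples of the identity;
\item[(iv)] for every loop $p$, the holonomy $\lambda(p)$ equals the Wilson loop $W(p)$ up to a phase.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Propositions \ref{prop.double} and \ref{prop.cnumber} show that (ii) implies (iii). Lemma \ref{lem.weyl}, applied to the product (\ref{lambda}), shows that (iii) implies (iv). Finally (iv) implies (i) by Theorem \ref{thm.triangles}(ii).
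\end{proof}

\begin{remark}
The obstruction found in the theorem is stable in two respects.
\begin{enumerate}
\item It does not come from linking. By a partition of unity, the proof of Lemma \ref{lem.second} only needs triangles $q$ supported in a double cone spacelike to $|p|$.
\item It does not come from a choice of gauge. In the group of loops, $p$ is the product of the boundaries of the triangles of its fan. So any representation which agrees with $\rw$ on triangles up to phases agrees with $\lambda$ on every loop up to a phase. Moreover, the connection systems that \cite{CRV} associates with $\lambda$ all reproduce $\lambda$ on loops based at the pole, whatever the path-frame.
\end{enumerate}
\end{remark}

\begin{example}
Both alternatives occur. The free Maxwell field satisfies (iii). For a field which does not, take two independent free scalar fields $\phi_1,\phi_2$ of mass $m>0$. Let $F:=d\phi_1\wedge d\phi_2$, acting on $\cD=\cP\Omega$ inside the cyclic subspace of $\Omega$. This is a closed, local and covariant 2-form.

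The pair creation part of $F(f)$ has a square integrable kernel. Its number preserving part has a kernel bounded by a rapidly decreasing function of the spatial momentum transfer, since $p\wedge q=(p-q)\wedge q$. By the Schur test, $\|F(f)\xi\|\leq C_f\|(N+1)\xi\|$, where $N$ is the number operator. As $F(f)$ changes $N$ by at most 2, the vectors of $\cD$ are jointly analytic for any two smeared fields, with a common radius of convergence. This gives (F1) and (F3).

By Wick's theorem, $[F_{01}(x),F_{01}(y)]$ contains the nonzero term
\[
[\partial_1\phi_2(x),\partial_1\phi_2(y)]\ {:}\partial_0\phi_1(x)\,\partial_0\phi_1(y){:} \ .
\]
The other terms quadratic in $\phi_1$ contain a spatial derivative of $\phi_1$, so they cannot cancel it. Hence the commutator is not a scalar on Fock space. Since $\Omega$ is separating for local polynomials, it is not a scalar on $\cD$ either. For this field, therefore, (ii) fails.
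\end{example}

\section{Concluding remarks}

The exponentiated flux of an electromagnetic field is always localized on its boundary, regardless of linking and of the topology of the space-time. The multiplicative extension of the fluxes from triangles to loops behaves differently. It is always localized on the skeleton of the fan, but it is localized on the loop itself only for generalized free fields.

Three points remain outside these results. First, strong causality and essential self-adjointness are assumed here, as in \cite{CRV}, and are not derived from the Wightman axioms. Second, the proof of Lemma \ref{lem.xray} uses smearing functions with supports of arbitrarily large diameter. We do not know whether Theorem \ref{thm.main} survives if all smearing functions are confined to a fixed ball. Third, the theorem concerns representations whose value on a triangle is the exponentiated flux. It does not exclude that an interacting field induces some other representation of the group of loops which is causal on all loops.

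\end{document}
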